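\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Ub}{\mathbb{U}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short derivation of the generalized disconnection exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qian obtained the generalized disconnection exponents from an exact series for the law of the conformal radius of a general radial restriction sample. We give an elementary proof of this series, for all $\kappa\in(0,4]$ and the whole range of parameters. We expand the function that defines radial hypergeometric SLE in powers of $\sin^2(\theta/2)$. The terms are positive and, after normalization, their expectations solve the forward equations of a pure birth process. The exponents are its birth rates. No spectral theory, connection formula or asymptotic expansion of a hypergeometric function is needed.
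\end{abstract}

\section{Introduction}

Lawler, Schramm and Werner \cite{LSW} computed the Brownian disconnection exponents, which measure how unlikely it is for planar Brownian paths to leave a nearby point connected to infinity. Qian \cite{Q} extended them to a family indexed by $\kappa\in(0,4]$, in which the Brownian case is $\kappa=8/3$. For $\kappa>8/3$, this family governs the multiple points on the boundaries of Brownian loop-soup clusters \cite{GLQ}. The purpose of this note is to give a simpler proof of the main theorem of \cite{Q}.

\subsection{Main result on generalized disconnection exponents}

Throughout, $\kappa\in(0,4]$. We write
\begin{equation}\label{eq:eta}
s=\sqrt{16\kappa\beta+(4-\kappa)^2},\qquad
\eta_\kappa(\beta)=\frac{(s-(4-\kappa))^2-4(4-\kappa)^2}{32\kappa},
\end{equation}
and consider the parameters
\begin{equation}\label{eq:range}
\beta\ge \frac{6-\kappa}{2\kappa},\qquad \alpha\le\eta_\kappa(\beta).
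\end{equation}
For such parameters, $\Pf_\kappa^{\alpha,\beta}$ denotes the general radial restriction measure of \cite{Q}. It is the law of a random compact subset $K$ of the closed unit disk $\overline\Ub$ that contains $0$ and $1$. It is defined by an explicit SLE construction, which we recall in Section~\ref{S:hsle}.

\begin{definition}
Let $K$ have law $\Pf_\kappa^{\alpha,\beta}$, and let $K_0$ be the component of the interior of $K$ that contains $0$. Write $\mathrm{CR}(K_0)$ for its conformal radius at $0$, with $\mathrm{CR}(K_0)=0$ if there is no such component. For $R>1$, set
\[
p^R_\kappa(\alpha,\beta)=\Pb\big(\mathrm{CR}(K_0)<1/R\big).
\]
The \emph{generalized disconnection exponent} is the limit of $-\log p^R_\kappa(0,\beta)/\log R$ as $R\to\infty$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.5]{Q}}]\label{thm:main}
For all $\alpha,\beta$ in the range \eqref{eq:range} and all $R>1$,
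\begin{equation}\label{eq:series}
p^R_\kappa(\alpha,\beta)=\sum_{n=0}^\infty a_nR^{-\eta_n},
\qquad a_n=\prod_{l\ge0,\ l\ne n}\frac{\eta_l}{\eta_l-\eta_n},
\end{equation}
where $(\eta_n)_{n\ge0}$ is the strictly increasing sequence
\begin{equation}\label{eq:etan}
\eta_n=\Big(n^2+n-\frac12\Big)\frac\kappa8-\frac{n-1}2-\frac1\kappa+\frac\beta2
+\Big(\frac18\Big(n+\frac12\Big)-\frac1{4\kappa}\Big)s-\alpha .
\end{equation}
Its first term is $\eta_0=\eta_\kappa(\beta)-\alpha$, and $p^R_\kappa(\alpha,\beta)\sim a_0R^{-\eta_0}$ as $R\to\infty$, with $0<a_0<\infty$. In particular, the generalized disconnection exponent equals $\eta_\kappa(\beta)$.
\end{theorem}

Two comments on the statement are in order.
\begin{itemize}
\item All the $\eta_n$ are positive, except that $\eta_0=0$ when $\alpha=\eta_\kappa(\beta)$. We have written the factors $(1-\eta_n/\eta_l)^{-1}$ of \cite{Q} in a form that also makes sense in that case.
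\item The last assertion refers to $\alpha=0$, so it presupposes $\eta_\kappa(\beta)\ge0$. This is automatic for $\kappa\ge2$.
\end{itemize}

\subsection{Method and earlier work}

By construction, $-\log\mathrm{CR}(K_0)$ is the lifetime $T$ of a diffusion $\theta_t$ on $[0,\pi)$, whose drift involves a hypergeometric function of $\sin^2\theta$. The proof in \cite{Q}, which is the only one we know of, analyses this diffusion as follows. One connection formula continues the function past $\pi/2$, and a second gives its asymptotics at $\pi$. A minimum principle shows that it is positive, and a Bessel comparison at $\pi$ shows that $T<\infty$. Kent's eigenvalue expansion for hitting times \cite{Kent} is then applied, and the eigenvalues are found as the zeros of a ratio of Gamma functions.

We replace these steps by one identity, \eqref{eq:key} below. It says that the generator of radial SLE$_\kappa(\rho)$ is bidiagonal on the powers of $\sin^2(\theta/2)$. This gives the continuation and the positivity at once. It also identifies $T$ in law with the explosion time of a pure birth process with rates $\eta_n$, from which \eqref{eq:series} follows by partial fractions.

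The idea of explaining a hitting time by an intertwining with a pure birth process is not ours. It is due to Diaconis and Miclo \cite{DM} for birth-and-death chains, and was developed by Swart \cite{Swart}. The closest work is that of Hudec \cite{Hudec}, who carried it out for a reflected Wright--Fisher diffusion. The half-angle variable is also classical: it underlies Gauss's quadratic transformation, and it was used for conformal radii in \cite{SSW}. What we add is the observation that, for radial hypergeometric SLE, the Taylor terms of the defining function are themselves the intertwining kernel. We use no result of these papers.

From \cite{Q} we take only the construction that defines $\Pf_\kappa^{\alpha,\beta}$. That this measure satisfies the restriction property is a separate theorem \cite[Theorem 1.6]{Q}, and that the property characterizes it is shown in \cite{CG,Xie}. Neither fact is needed for Theorem~\ref{thm:main}, and we do not reprove them.

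\subsection{Outline of the paper}

Section~\ref{S:hsle} recalls the definitions and establishes the power series expansion. Section~\ref{S:proof} finds the law of $T$ and proves Theorem~\ref{thm:main}. Section~\ref{S:remarks} records some by-products.

\section{Radial hypergeometric SLE}\label{S:hsle}

Fix $\alpha,\beta$ in the range \eqref{eq:range}, and put $\lambda=(s+\kappa-4)/(2\kappa)$. The lower bound on $\beta$ means that $s\ge8-\kappa$, so
\[
\lambda\ge 2/\kappa\ge1/2 .
\]
In this notation, \eqref{eq:eta} and \eqref{eq:etan} become
\begin{equation}\label{eq:rates}
\eta_0=\eta_\kappa(\beta)-\alpha=\frac{\kappa\lambda^2}8-\frac{(4-\kappa)^2}{8\kappa}-\alpha\ \ge0,
\qquad
\eta_n=\eta_0+\frac\kappa8\,n(n+2\lambda).
\end{equation}
In particular, $(\eta_n)$ is strictly increasing.

\subsection{The Loewner equation}

The radial hypergeometric SLE $\gamma$ that we consider starts from $1$, with its marked point immediately below $1$. It is given by
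\[
\partial_tg_t(z)=g_t(z)\frac{e^{iW_t}+g_t(z)}{e^{iW_t}-g_t(z)},\qquad g_0(z)=z,
\]
where $W_0=V_0=0$, $B$ is a standard Brownian motion, and
\begin{equation}\label{eq:driving}
dW_t=\sqrt\kappa\,dB_t+\frac\kappa2\frac{G'(\theta_t)}{G(\theta_t)}\,dt,\qquad
dV_t=-\cot\theta_t\,dt,\qquad \theta_t=\frac{W_t-V_t}2\ge0 .
\end{equation}
The function $G$ is defined below. The process is run until
\[
T=\inf\{t>0:\theta_t\in\{0,\pi\}\}.
\]
Since $g_t'(0)=e^t$, the domain $\Ub\setminus\gamma([0,t])$ has conformal radius $e^{-t}$ for $t<T$.

\subsection{The function $G$: definition and properties}

Let
\[
a,b=\frac\lambda2\pm\frac1{2\kappa}\sqrt{8\kappa\alpha+(4-\kappa)^2}.
\]
These numbers may be complex, but we only need that $a+b=\lambda$ and $\frac\kappa2ab=\eta_0$. Let $F$ be the analytic continuation to $[0,\pi)$ of
\[
F(\theta)={}_2F_1\big(a,b;\lambda+\tfrac12;\sin^2\theta\big),\qquad 0\le\theta<\pi/2 .
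\]
Its existence is part of Lemma~\ref{lem:F}. Then
\begin{equation}\label{eq:G}
G(\theta)=(\sin\theta)^{\lambda-2/\kappa}F(\theta).
\end{equation}
This is the function of \cite[Definition 3.1]{Q}. Indeed, the parameters used there are $\mu=\alpha/2$ and $\nu$, with $\beta=1/\kappa+\nu+2q_2$ and $4\kappa q_2=\sqrt{16\kappa\nu+(4-\kappa)^2}$. Hence $s=4+4\kappa q_2$, that is, $q_2+1/4=\lambda/2$. The constants of \cite{Q} are therefore our $a,b$, together with $c=\lambda+1/2$ and $2d=\lambda-2/\kappa$.

Consider the operator
\[
L=\frac\kappa8\big(\partial_\theta^2+2\lambda\cot\theta\,\partial_\theta\big).
\]
In the variable $z=\sin^2\theta$, it equals $\frac\kappa2\big[z(1-z)\partial_z^2+(\lambda+\frac12-(\lambda+1)z)\partial_z\big]$. The hypergeometric equation for $F$ thus reads $LF=\eta_0F$.

We use instead the variable $x=\sin^2(\theta/2)$, which is one-to-one on all of $[0,\pi)$. In this variable,
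\[
L=\frac\kappa8\Big[x(1-x)\partial_x^2+\big(\lambda+\tfrac12\big)(1-2x)\partial_x\Big].
\]
By \eqref{eq:rates}, we get for all $n\ge0$
\begin{equation}\label{eq:key}
(L-\eta_0)\,x^n=r_nx^{n-1}-\eta_nx^n,\qquad\text{where } r_n=\frac\kappa8\,n\big(n+\lambda-\tfrac12\big).
\end{equation}

\begin{lemma}\label{lem:F}
For all $\theta\in[0,\pi)$, we have $F(\theta)=\sum_{n\ge0}u_nx^n$, where
\begin{equation}\label{eq:rec}
u_0=1,\qquad r_nu_n=\eta_{n-1}u_{n-1}\quad(n\ge1).
\end{equation}
If $\eta_0=0$, then $F\equiv1$. If $\eta_0>0$, then all $u_n$ are positive and $F(\theta)\to\infty$ as $\theta\to\pi$.
\end{lemma}

\begin{proof}
Near $\theta=0$, the function $F$ is a convergent power series in $z=4x(1-x)$, hence in $x$, with constant term $1$. Comparing coefficients in $(L-\eta_0)F=0$ by means of \eqref{eq:key} gives \eqref{eq:rec}. Since $\eta_{n-1}/r_n\to1$, the series converges for $|x|<1$. Its sum is therefore the analytic continuation of $F$ to $[0,\pi)$.

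If $\eta_0=0$, then $u_n=0$ for $n\ge1$. If $\eta_0>0$, then all $u_n$ are positive, and $\lambda\ge1/2$ gives
\[
\frac{u_{n+1}}{u_n}=\frac{\eta_n}{r_{n+1}}\ge\frac{n(n+2\lambda)}{(n+1)(n+\lambda+\frac12)}\ge\frac n{n+1}.
\]
Thus $u_n\ge u_1/n$ for $n\ge1$, and the sum tends to infinity as $x\uparrow1$.
\end{proof}

\subsection{The angle process and the set $K$}

By \eqref{eq:driving} and \eqref{eq:G},
\begin{equation}\label{eq:theta}
d\theta_t=\frac{\sqrt\kappa}2\,dB_t+\frac\kappa4\Big(\lambda\cot\theta_t+\frac{F'(\theta_t)}{F(\theta_t)}\Big)dt,\qquad\theta_0=0 .
\end{equation}
For $\eps\in(0,\pi)$, let $T_\eps$ be the hitting time of $\pi-\eps$. Since $F\ge1$, the drift differs from $\kappa\lambda/(4\theta)$ by a bounded function on $(0,\pi-\eps]$. By Girsanov's theorem, on bounded time intervals and up to $T_\eps$, the law of $2\theta/\sqrt\kappa$ is equivalent to that of a Bessel process of dimension $2\lambda+1\ge2$. Such a process never visits $0$ at a positive time \cite[Chapter XI, \S1]{RY}. Hence \eqref{eq:theta} is well posed, $0$ is inaccessible, and
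\[
T_\eps\uparrow T\qquad\text{as }\eps\downarrow0 .
\]

The measure $\Pf_\kappa^{\alpha,\beta}$ is defined in \cite[Section 4.1]{Q} by using $\gamma$ as the outer boundary of $K$, or as a part of it. If $\eta_0>0$, the curve is stopped at time $T$, when it closes a loop around $0$, and this loop is filled in. For some values of $\beta$, the outer boundary is completed by a second curve drawn outside the loop, which does not affect $K_0$. If $\eta_0=0$, the curve runs all the way to $0$, which then lies on $\partial K$.

In each case, $K_0$ is the component of $\Ub\setminus\overline{\gamma([0,T))}$ that contains $0$, if there is one. This is the kernel of the decreasing domains $\Ub\setminus\gamma([0,t])$ as $t\uparrow T$. Carath\'eodory's kernel theorem gives $\mathrm{CR}(K_0)=e^{-T}$, so that
\begin{equation}\label{eq:pT}
p_\kappa^R(\alpha,\beta)=\Pb(T>\log R).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{S:proof}

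\subsection{A pure birth process}

Suppose that $\eta_0>0$. Let $E_0,E_1,\dots$ be independent exponential variables with mean $1$, and set
\[
S_{-1}=0,\qquad S_N=\sum_{n=0}^N\frac{E_n}{\eta_n},\qquad S=\lim_{N\to\infty}S_N .
\]
The $S_N$, $N\ge0$, are the jump times of a pure birth process with rates $\eta_n$. Its explosion time $S$ is a.s.\ finite, because $\sum1/\eta_n<\infty$.

\begin{proposition}\label{prop:birth}
If $\eta_0>0$, then $T$ has the same law as $S$.
\end{proposition}

\begin{proof}
Define $w_n(\theta)=u_nx^n/F(\theta)$. By Lemma~\ref{lem:F}, these functions are smooth on $[0,\pi)$ and satisfy
\begin{equation}\label{eq:w}
w_n\ge0,\qquad\sum_{n\ge0}w_n=1,\qquad w_n(0)=\mathbf 1_{n=0},\qquad\lim_{\theta\to\pi}w_n(\theta)=0 .
\end{equation}
The generator of \eqref{eq:theta} is $\Ac=L+\frac\kappa4(F'/F)\,\partial_\theta$. Since $LF=\eta_0F$, the product rule gives $\Ac f=F^{-1}(L-\eta_0)(Ff)$. Therefore, by \eqref{eq:key} and \eqref{eq:rec},
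\begin{equation}\label{eq:intertwining}
\Ac w_n=\frac{u_n(r_nx^{n-1}-\eta_nx^n)}F=\eta_{n-1}w_{n-1}-\eta_nw_n ,
\end{equation}
where the first term is absent for $n=0$.

Apply It\^o's formula up to time $t\wedge T_\eps$. As $w_n'$ is bounded on $[0,\pi-\eps]$, we obtain
\[
\Eb\big[w_n(\theta_{t\wedge T_\eps})\big]=\mathbf 1_{n=0}+\Eb\int_0^{t\wedge T_\eps}(\eta_{n-1}w_{n-1}-\eta_nw_n)(\theta_\tau)\,d\tau .
\]
Now let $\eps\to0$. On $\{t<T\}$, the variable on the left tends to $w_n(\theta_t)$. On $\{T\le t\}$, it equals $w_n(\pi-\eps)$, which tends to $0$. By bounded convergence, the functions $m_n(t)=\Eb[w_n(\theta_t);\,t<T]$ satisfy
\[
m_n(t)=\mathbf 1_{n=0}+\int_0^t\big(\eta_{n-1}m_{n-1}(\tau)-\eta_nm_n(\tau)\big)\,d\tau .
\]
These are the forward equations of the birth process. They can be solved one at a time:
\[
m_0(t)=e^{-\eta_0t},\qquad m_n(t)=\int_0^t\eta_{n-1}m_{n-1}(\tau)\,e^{-\eta_n(t-\tau)}\,d\tau\quad(n\ge1).
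\]
By induction, $\eta_nm_n$ is the density of $S_n$, and $m_n(t)=\Pb(S_{n-1}\le t<S_n)$. Summing over $n$ and using $\sum_nw_n=1$, we conclude that $\Pb(T>t)=\Pb(S>t)$ for all $t\ge0$.
\end{proof}

\subsection{The series}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First suppose that $\eta_0=0$. Then $F\equiv1$, so the equation \eqref{eq:theta} is invariant under $\theta\mapsto\pi-\theta$. Thus $\pi$ is inaccessible just as $0$ is, and $T=\infty$. By \eqref{eq:pT}, $p_\kappa^R(\alpha,\beta)=1$. This agrees with \eqref{eq:series}, since here $a_0=1$ and $a_n=0$ for $n\ge1$.

Now suppose that $\eta_0>0$. For $n\le N$, let $a_{n,N}=\prod_{l\le N,\,l\ne n}\eta_l/(\eta_l-\eta_n)$. The Laplace transform of $S_N$ has the partial fraction expansion
\[
\prod_{l=0}^N\frac{\eta_l}{\eta_l+y}=\sum_{n=0}^Na_{n,N}\,\frac{\eta_n}{\eta_n+y},
\]
and therefore
\begin{equation}\label{eq:finite}
\Pb(S_N>t)=\sum_{n=0}^Na_{n,N}\,e^{-\eta_nt}.
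\end{equation}
It remains to let $N\to\infty$. First,
\[
a_{0,N}=\prod_{l=1}^N\Big(1+\frac{8\eta_0}{\kappa\,l(l+2\lambda)}\Big)
\]
increases to a finite limit $a_0>1$. Next, write $(y)_n=y(y+1)\cdots(y+n-1)$. Since $\eta_l-\eta_n=\frac\kappa8(l-n)(l+n+2\lambda)$, we have
\[
\prod_{l\le N,\,l\ne n}(\eta_l-\eta_n)=\Big(\frac\kappa8\Big)^N(-1)^n\,n!\,(N-n)!\;\frac{(n+2\lambda)_{N+1}}{2n+2\lambda}.
\]
Comparing this with the case $n=0$ gives
\begin{equation}\label{eq:anN}
a_{n,N}=(-1)^n\,a_{0,N}\,\frac{\eta_0}{\eta_n}\,\frac{n+\lambda}\lambda\,\frac{(2\lambda)_n}{n!}\,\prod_{j=0}^{n-1}\frac{N-j}{N+1+2\lambda+j}.
\end{equation}
The last product lies in $[0,1]$ and tends to $1$ as $N\to\infty$. Hence $a_{n,N}$ converges to a finite limit $a_n$, and $|a_{n,N}|$ is bounded by a polynomial in $n$, uniformly in $N$. As $\eta_n\ge\kappa n^2/8$, dominated convergence applies to \eqref{eq:finite} for every $t>0$. Together with Proposition~\ref{prop:birth}, this yields
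\[
\Pb(T>t)=\lim_{N\to\infty}\Pb(S_N>t)=\sum_{n=0}^\infty a_ne^{-\eta_nt}.
\]
Taking $t=\log R$ and using \eqref{eq:pT} proves \eqref{eq:series}. The same bound on $a_n$ shows that $R^{\eta_0}p_\kappa^R(\alpha,\beta)\to a_0$ as $R\to\infty$. For $\alpha=0$, the exponent is therefore $\eta_0=\eta_\kappa(\beta)$.
\end{proof}

\section{Some further remarks}\label{S:remarks}

In this section, $\eta_0>0$.

\begin{itemize}
\item Formula \eqref{eq:anN} gives the coefficients in closed form:
\[
a_n=(-1)^n\,\frac{\eta_0}{\eta_n}\,\frac{n+\lambda}\lambda\,\frac{(2\lambda)_n}{n!}\,a_0,\qquad
a_0=\frac{\Gamma(1+2\lambda)}{\Gamma(1+2a)\,\Gamma(1+2b)} .
\]
The value of $a_0$ follows from $\eta_l=\frac\kappa8(l+2a)(l+2b)$ and Euler's product for the Gamma function.

\item If the marked point starts at an angle $\theta_0\in(0,\pi)$, the proof of Proposition~\ref{prop:birth} applies with $m_n(0)=w_n(\theta_0)$. Then $T$ has the law of the explosion time of the same birth process, started from the distribution $(w_n(\theta_0))_{n\ge0}$.

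\item When $\kappa=4$ and $\beta=1/4$, we have $\lambda=1/2$. The constant in the asymptotics of $G$ at $\pi$ used in \cite{Q} contains the factor $\Gamma(\lambda-1/2)$, which is infinite at this point. The proof above only needs $F$ to diverge at $\pi$, so this case requires no separate treatment.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{CG} G. Cai and Y. Gao. Uniqueness of generalized conformal restriction measures and Malliavin--Kontsevich--Suhov measures for $c\in(0,1]$. \emph{Ann. Probab.} 54 (2026), 2149--2172.

\bibitem{DM} P. Diaconis and L. Miclo. On times to quasi-stationarity for birth and death processes. \emph{J. Theoret. Probab.} 22 (2009), 558--586.

\bibitem{GLQ} Y. Gao, X. Li and W. Qian. Multiple points on the boundaries of Brownian loop-soup clusters. arXiv:2205.11468.

\bibitem{Hudec} T. Hudec. Intertwining of the Wright--Fisher diffusion. \emph{Kybernetika} 53 (2017), 730--746.

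\bibitem{Kent} J. T. Kent. Eigenvalue expansions for diffusion hitting times. \emph{Z. Wahrsch. Verw. Gebiete} 52 (1980), 309--319.

\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner. Values of Brownian intersection exponents, II: Plane exponents. \emph{Acta Math.} 187 (2001), 275--308.

\bibitem{Q} W. Qian. Generalized disconnection exponents. \emph{Probab. Theory Related Fields} 179 (2021), 117--164. arXiv:1901.05436.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, third edition. Springer, 1999.

\bibitem{SSW} O. Schramm, S. Sheffield and D. B. Wilson. Conformal radii for conformal loop ensembles. \emph{Comm. Math. Phys.} 288 (2009), 43--53.

\bibitem{Swart} J. M. Swart. Intertwining of birth-and-death processes. \emph{Kybernetika} 47 (2011), 1--14.

\bibitem{Xie} Z. Xie. Uniqueness of generalized conformal restriction measures. arXiv:2611.13809.

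\end{thebibliography}

\end{document}
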